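\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}_N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Continuum limit of fluctuating steps]{Continuum limit of thermally fluctuating steps on vicinal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the macroscopic equation of a vicinal surface in $2+1$ dimensions from a Burton-Cabrera-Frank type model at positive temperature. The steps are non-crossing random curves with line tension and elastic interactions, and they exchange mass by diffusion on the terraces. As the number of steps grows, all limit points are weak solutions of a fourth order PDE, and the surface converges to the smooth solution for as long as that exists. The PDE contains the entropic repulsion of the steps, with the exact coefficient predicted by Jayaprakash, Rottman and Saam. For attachment-limited kinetics without misfit, we prove convergence for all times and all data of finite energy, facets included.
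\end{abstract}

\maketitle

\section{Introduction}

This work concerns the passage from step motion to continuum equations for a crystal surface below its roughening temperature. In models of Burton-Cabrera-Frank (BCF) type \cite{BCF}, such a surface consists of flat terraces separated by steps, which move by exchanging atoms. For straight steps with the elastic interactions of \cite{Tersoff}, \textsc{Xiang} \cite{Xiang} formally obtained a fourth order PDE. \textsc{Gao, Liu and Lu} \cite{GLL} justified such a limit, locally in time, for a modified system of ODEs.

Steps on a real surface are neither straight nor deterministic. They wander because of thermal noise, and since they cannot cross, they repel each other even when no force acts between them \cite{GM,PT}. This entropic repulsion is of the same order as the elastic one, and the two together produce the cubic term of the surface energy on which the continuum theory rests \cite{Spohn,JW,MK}. Our aim is to derive the evolution equation, including this term, from the motion of the fluctuating steps.

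Let $\T=\R/\Z$, $N\ge2$, and let $a=1/N$ be the step height. The steps are graphs $x=x_i(y)$, $y\in\T$, with $x_{i+N}=x_i+1$. For each $y$, the vector $X=(x_1,\dots,x_N)$ lies in
\[
\Omega_N:=\{x_1<x_2<\dots<x_N<x_1+1\}.
\]
We equip $\R^N$ with the inner product $X\cdot X'=a\sum_ix_ix_i'$ and its norm $|X|$. The energy is
\begin{equation}\label{EN}
E^N(X)=\int_\T\Bigl(\frac12|X_y|^2+A\,R(X)-\kappa\,W(X)\Bigr)\ud y,
\end{equation}
where $A\ge0$, $\kappa\ge0$ and
\[
R(X):=a^3\sum_{1\le i<j\le N}\frac{\pi^2}{\sin^2\pi(x_i-x_j)},\qquad
W(X):=-a^2\sum_{1\le i<j\le N}\ln|2\sin\pi(x_i-x_j)|.
\]
The three terms are the line tension, the inverse square repulsion of force dipoles, and the logarithmic attraction caused by misfit stress. For $\kappa=0$ this is the standard continuum step model of surface physics \cite{JW,ERCP,Lassig}. We fix $\theta>0$ and put
\[
\beta:=\frac{1}{\theta a^2}.
\]
When lengths are measured in units of the mean terrace width, this means that the temperature $\theta$ and the dipole strength $A$ stay fixed as the sample grows. Let $\gamma_N\propto e^{-\beta E^N}$ be the Gibbs measure on configurations of fixed mass. Under $\gamma_N$ the steps are interacting non-crossing Brownian loops.

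The kinetics is diffusion-limited. A chemical potential $m_i(y)$ given on the steps is extended to a function $u$ on $\T^2$ that is harmonic on every terrace, and the height $h_N$ changes by $\partial_th_N=\Delta u$. Without noise, $m$ is the $L^2$ gradient $DE^N$, and for straight steps one recovers the law of motion used in \cite{GLL},
\[
\frac{\ud x_i}{\ud t}=\frac1a\Bigl(\frac{m_{i+1}-m_i}{x_{i+1}-x_i}-\frac{m_i-m_{i-1}}{x_i-x_{i-1}}\Bigr).
\]
At positive temperature the noise is fixed by the fluctuation-dissipation relation. That is, the law of the steps at time $t$ is $\nu^N_t=f^N_t\gamma_N$, where $f^N_t$ evolves by the Markov semigroup of the Dirichlet form
\begin{equation}\label{form}
\mathcal E_N(G,G)=\frac1\beta\int\Bigl(\int_{\T^2}|\nabla UG|^2\ud x\ud y\Bigr)\ud\gamma_N .
\end{equation}
Here $UG$ is the harmonic extension of $DG$ to the actual, random terraces. We construct $\gamma_N$ and this semigroup in Section \ref{sec:model}.

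A macroscopic surface is described by its step location function $\phi(\alpha,y)$ on $Q:=(0,1)\times\T$. Let $\K$ be the closed convex set of all $\phi\in L^2(Q)$ with $\int_Q\phi=\frac12$ whose extension by $\phi(\alpha+1,y)=\phi(\alpha,y)+1$ is nondecreasing in $\alpha$. The height profile and the step density are
\[
h(x,y):=-\sup\{\alpha\in\R;\ \phi(\alpha,y)\le x\},\qquad\rho:=-h_x .
\]
A jump of $\phi$ is a facet of $h$. We identify a configuration $X$ with the function equal to $x_i(y)$ for $(i-1)a<\alpha\le ia$. Its height profile is the staircase $h_N$, and $\nu^N_t$ becomes a measure on $\K$. Set
\begin{equation}\label{g}
c:=\frac{\theta+\sqrt{\theta^2+4A}}2,\qquad g:=\frac{\pi^2c^2}{6}=\frac{\pi^2}{24}\bigl(\theta+\sqrt{\theta^2+4A}\bigr)^2 .
\end{equation}
The limiting free energy is $F:=F_0-\kappa\W$, with $F=+\infty$ where $F_0=+\infty$, and
\begin{equation}\label{F}
F_0(\phi):=\int_Q\Bigl(\frac{\phi_y^2}2+\frac g{\phi_\alpha^2}\Bigr),\qquad
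\W(\phi):=-\frac12\int_{\T^3}\ln|2\sin\pi(x-x')|\,\rho(x,y)\rho(x',y).
\end{equation}
Here $\phi_y$ is the distributional derivative and $\phi_\alpha$ the almost everywhere derivative. The limiting PDE is
\begin{equation}\label{PDE}
h_t=\Delta\mu,\qquad
\mu=\Bigl(3g\,h_x^2-\frac{h_y^2}{2h_x^2}\Bigr)_x+\Bigl(\frac{h_y}{h_x}\Bigr)_y-\kappa\pi H(h_x),
\end{equation}
where $Hu(x,y)=\mathrm{PV}\int_\T u(x',y)\cot\pi(x-x')\ud x'$. Its weak solutions are defined in Section \ref{sec:cont}.

We always take each $f^N_0$ to be a bounded probability density, with no uniformity in $N$. Given $\phi^0\in\K$ with $F(\phi^0)<\infty$, we call the initial data \emph{well prepared} if
\begin{equation}\label{prep}
\nu^N_0\to\delta_{\phi^0}\ \text{weakly},\qquad
\limsup_{N\to\infty}\frac1\beta\int f^N_0\ln f^N_0\ud\gamma_N\le F(\phi^0)-\inf_\K F .
\end{equation}
Such data exist for every such $\phi^0$: by Theorem \ref{thm:free}, one may condition $\gamma_N$ on a slowly shrinking ball around $\phi^0$. Our main result is the following.

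\begin{thm}\label{thm:main}
Let $\theta>0$, $A\ge0$, $\kappa\ge0$ and $T>0$. Let $\phi^0\in\K$ have finite free energy, and let the initial data be well prepared.

(a) Every subsequence has a further subsequence along which, for each $t\in[0,T]$, $\nu^N_t$ converges weakly to the law of $\phi(t)$. Here $(\phi,\mu)$ is a possibly random weak solution of \eqref{PDE} on $[0,T]$ with datum $\phi^0$, and
\begin{equation}\label{EI}
\E F(\phi(t))+\E\int_0^t\!\!\int_{\T^2}|\nabla\mu|^2\le F(\phi^0),\qquad t\in[0,T].
\end{equation}

(b) Suppose \eqref{PDE} has a smooth solution $\bar h$ on $[0,T]$ with this datum and with $\bar h_x<0$. Then, along the whole sequence and for every $t\in[0,T]$,
\[
\|h_N(t)-\bar h(t)\|_{L^2(\T^2)}\to0\quad\text{in probability}.
\]
\end{thm}

When the motion is limited by processes at the steps, the mobility does not depend on the terrace widths, and we can identify the limit for all times. Let $k_0,k_1,k_2\ge0$ with $k_0>0$ or $k_1k_2>0$, and put
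\[
(\mathsf M_Nm)_i:=k_0m_i-k_1\frac{m_{i+1}-2m_i+m_{i-1}}{a^2}-k_2\partial_y^2m_i,\qquad
\mathsf M:=k_0-k_1\partial_\alpha^2-k_2\partial_y^2 .
\]
The three terms describe exchange with a common reservoir, attachment-detachment-limited exchange between neighboring steps as in \cite{AKW}, and diffusion along the step edges.

\begin{thm}\label{thm:ADL}
Let $\theta>0$, $A\ge0$ and $\kappa=0$, and replace \eqref{form} by $\beta^{-1}\int\langle DG,\mathsf M_NDG\rangle_{L^2(Q)}\ud\gamma_N$. Let $\phi^0\in\K$ have finite free energy. Assume only that $\nu_0^N\to\delta_{\phi^0}$ and $\int f_0^N\ln f_0^N\ud\gamma_N\le CN^2$. Then the problem
\begin{equation}\label{ADL}
\phi_t=-\mathsf M\xi,\qquad\xi\in\partial F_0(\phi),\qquad\phi(0)=\phi^0,
\end{equation}
has a unique distributional solution with $\phi,\xi\in L^2_{\rm loc}([0,\infty);L^2(Q))$, and $\nu^N_t\to\delta_{\phi(t)}$ for every $t\ge0$.
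\end{thm}

We add some comments on these statements.

\begin{rem}
The coefficient \eqref{g} is the one that \textsc{Jayaprakash, Rottman and Saam} \cite{JRS} obtained for the equilibrium surface energy from the exact solution of \textsc{Sutherland} \cite{Suth}. It is not the sum of the elastic value $\pi^2A/6$ and the entropic value $\pi^2\theta^2/6$. For $A=\kappa=0$ the steps interact only by not crossing, and the term $(3gh_x^2)_x$ is created entirely by the noise. If moreover $k_1=k_2=0$, Theorem \ref{thm:ADL} gives the hydrodynamic limit $\phi_t=k_0(\phi_{yy}+6g\phi_{\alpha\alpha}/\phi_\alpha^4)$ of the Langevin dynamics of non-intersecting Brownian loops.
\end{rem}

\begin{rem}
For $h_y=0$, $\kappa=2$ and $g=\frac12$, equation \eqref{PDE} is the equation of \cite{GLL} without the term $h_{xx}/h_x$, which comes from an extra nearest neighbor repulsion in that work. Equation \eqref{PDE} is parabolic when $h_x<0$, so by standard theory part (b) applies to every smooth datum with $h_x<0$ on some time interval. At the uniform train $h=-x$, the linearized decay rate of the mode $(p,q)\in2\pi\Z^2$ is $(p^2+q^2)(6gp^2+q^2-\kappa\pi|p|)$. Thus temperature raises the linear threshold for step bunching from $\kappa=2\pi^2A$ to $\kappa=2\pi^2c^2$.
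\end{rem}

\begin{rem}
As is usual in the continuum step model, \eqref{EN} has a quadratic line tension and couples points with the same $y$. We do not treat the fully nonlocal elasticity of \cite{XX}, and we obtain no rate of convergence. For diffusion-limited kinetics we do not know whether the weak solution is unique once smoothness or strict monotonicity is lost.
\end{rem}

Let us place these results in the literature. The one-dimensional continuum equation with elasticity was analyzed by \textsc{Dal Maso, Fonseca and Leoni} \cite{DFL} and by \textsc{Gao, Lu and Wang} \cite{GLW}. For curved steps, formal continuum limits are due to \textsc{Margetis and Kohn} \cite{MK} and to \textsc{Xu and Xiang} \cite{XX}. In those works the steps are deterministic and their repulsion is prescribed. Hydrodynamic limits of Ginzburg-Landau interface models were proved by \textsc{Funaki and Spohn} \cite{FS} and, with conservation of mass, by \textsc{Nishikawa} \cite{Nish}. These models have continuous heights and uniformly convex potentials, hence no steps or facets. The closest result that we know for non-crossing steps is by \textsc{Laslier and Toninelli} \cite{LT}, who treat a particular non-conservative dynamics of lozenge tilings when the limit is smooth. \textsc{Labb\'e, Laslier, Toninelli and Zambotti} \cite{LLTZ} obtain reflected stochastic heat equations from a pair of non-crossing lattice paths. We are not aware of an earlier rigorous continuum limit for a BCF model with thermal step fluctuations.

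The proof has three parts. The first identifies $F$ as the large deviation rate of $\gamma_N$. The functional $F_0$ is the action of \textsc{Matytsin} \cite{Mat}, and we adapt to periodic loops the tilting and coupling arguments for Dyson Brownian motion of \textsc{Guionnet and Zeitouni} \cite{GZ} and \textsc{Guionnet and Huang} \cite{GH}. The second part identifies the chemical potential out of equilibrium. The Taylor expansions of \cite{GLL} are not available, since the steps are nowhere differentiable and the force includes reflection. We use instead that $\gamma_N$ is log-concave in the step locations when $\kappa=0$. A logarithmic Sobolev inequality with a large quadratic penalty then plays the role of the HWI inequality of \textsc{Otto and Villani} \cite{OV}. It is applied in the flat $L^2$ metric, so no convexity is needed in the metric of the dynamics. The third part is a relative energy estimate for the PDE, in the spirit of \cite{GLT}. The general idea of passing to the limit through gradient structures and $\Gamma$-convergence of the entropy comes from \cite{SS,ASZ,Mariani,Fathi}.

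Section \ref{sec:cont} describes the continuum model, and Section \ref{sec:ws} proves weak-strong uniqueness. Section \ref{sec:model} constructs the step model. We compute its free energy in Section \ref{sec:free} and prove the consistency of its chemical potential in Section \ref{sec:cons}. Section \ref{sec:conv} completes the proofs of both theorems.

\section{The continuum model}\label{sec:cont}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(Q)$ or $L^2(\T^2)$. The letter $C$ denotes constants independent of $N$. We define $F_0$ by \eqref{F} on $\K+\R$, and as $+\infty$ on the rest of $L^2(Q)$.

\subsection{Height profile and step location}
Let $\phi\in\K+\R$. For a function $u$ on $\T^2$, its trace on the steps is $u\circ\phi(\alpha,y):=u(\phi(\alpha,y),y)$. This makes sense for $u\in H^1(\T^2)$, because $u(\cdot,y)$ is $\frac12$-H\"older continuous for almost every $y$. The same fact gives, uniformly in $\phi,\psi\in\K+\R$,
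\begin{equation}\label{trace}
\|u\circ\phi\|\le C\|u\|_{H^1},\quad
\Bigl|\int_Qu\circ\phi-\int_{\T^2}u\Bigr|\le\|u_x\|,\quad
\|u\circ\phi-u\circ\psi\|_{L^1}\le\|u_x\|\,\|\phi-\psi\|^{1/2}.
\end{equation}
The function $h+x$ is periodic, and $\rho(\cdot,y)$ is the image on $\T$ of $\ud\alpha$ under $\phi(\cdot,y)$. By Fubini's theorem, for $\zeta\in C^\infty(\T^2)$,
\begin{equation}\label{I}
I_\zeta(\phi):=\int_{\T^2}(h+x)\zeta=\int_Q\int_\alpha^{\phi(\alpha,y)}\zeta(s,y)\ud s\ud\alpha\ud y .
\end{equation}
The last expression is a $C^1$ function on $L^2(Q)$ with gradient $\zeta\circ\phi$. In particular $h+x$ has mean zero for $\phi\in\K$. Fubini's theorem also shows that $\phi\mapsto h+x$ preserves $L^1$ distances. Since $h+x$ differs from $\int_0^1(\phi-\alpha)\ud\alpha$ by at most one, this map is continuous in $L^2$ as well.

By the change of variables formula for monotone functions, $\int_Q\phi_\alpha^{-2}$ is finite if and only if $\rho\in L^3$, and then $\rho\circ\phi=1/\phi_\alpha$. In that case $u\mapsto u\circ\phi$ is an isometry of $L^2(\rho\ud x\ud y)$ onto $L^2(Q)$. If also $\phi_y\in L^2$, then \eqref{I} gives $h_y=\rho w$, where $w\circ\phi=\phi_y$. Therefore
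\[
F_0=\int_{\T^2}\Bigl(\frac{\rho w^2}2+g\rho^3\Bigr)=\int_{\T^2}\Bigl(\frac{h_y^2}{2|h_x|}+g|h_x|^3\Bigr).
\]
The functional $F_0$ is convex in $\phi$. It is lower semicontinuous, because $\|\phi_y\|$ and $\|\rho\|_{L^3}$ are. In Fourier series,
\begin{equation}\label{WF}
\W(\phi)=\W[h+x],\qquad\W[e]:=\frac\pi2\int_{\T^2}e\,H(e_x)=\pi^2\sum_{k,l\in\Z}|k|\,|\hat e(k,l)|^2 .
\end{equation}
Hence $\W$ is continuous on sublevel sets of $F_0$, and $0\le\W\le CF_0^{2/3}$. So $F$ is lower semicontinuous and $F\ge\frac12F_0-C$. For smooth $h$ with $h_x<0$, the potential $\mu=\mu[h]$ in \eqref{PDE} is $\delta F/\delta h$.

\subsection{Weak solutions}
We impose the conservation law on $h$ and the formula for $\mu$ on $\phi$.

\begin{defn}
A weak solution of \eqref{PDE} on $[0,T]$, with datum $\phi^0$ of height $h^0$, is a pair $(\phi,\mu)$ with $\mu\in L^2(0,T;H^1(\T^2))$ and $F_0(\phi)\in L^1(0,T)$ such that, for almost every $t$,
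\[
h(t):=h^0+\int_0^t\Delta\mu\ud s
\]
is the height profile of $\phi(t)\in\K$ and
\begin{equation}\label{GT}
(\mu-\kappa\pi H\rho)\circ\phi\in\partial F_0(\phi).
\end{equation}
Here $\partial F_0$ is the subdifferential in $L^2(Q)$. A random weak solution is a jointly measurable pair which is almost surely a weak solution, and such that for each $t$, $h(t)$ is almost surely the height profile of $\phi(t)\in\K$.
\end{defn}

\begin{lem}\label{lem:stress}
If \eqref{GT} holds, then for all $v\in C^\infty(\T^2)$,
\begin{equation}\label{stress}
\int_{\T^2}\rho v\mu=\int_{\T^2}\Bigl(v_x(\rho w^2-2g\rho^3)+v_yh_y+\kappa\pi v\rho H\rho\Bigr).
\end{equation}
In particular $\int\rho\mu=0$. The same holds for smooth $h$ with $h_x<0$ and $\mu=\mu[h]$.
\end{lem}

\begin{proof}
For small $|s|$ we have $\phi+sv\circ\phi\in\K+\R$ and
\[
F_0(\phi+sv\circ\phi)=\int_{\T^2}\Bigl(\frac\rho2\bigl((1+sv_x)w+sv_y\bigr)^2+\frac{g\rho^3}{(1+sv_x)^2}\Bigr).
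\]
By \eqref{GT}, the derivative at $s=0$ equals $\int\rho v(\mu-\kappa\pi H\rho)$, which gives \eqref{stress}. The choice $v=1$ gives $\int\rho\mu=0$, as $H$ is antisymmetric. In the smooth case $\rho_y+(\rho w)_x=0$, so that $\rho(\mu[h]-\kappa\pi H\rho)=-h_{yy}-(\rho w^2-2g\rho^3)_x$, and we integrate by parts.
\end{proof}

\section{Weak-strong uniqueness}\label{sec:ws}

\begin{thm}\label{thm:ws}
Let $\bar h$ be a smooth solution of \eqref{PDE} on $[0,T]$ with $\bar h_x<0$. Let $(\phi,\mu)$ be a random weak solution with the same datum which satisfies \eqref{EI}. Then $h(t)=\bar h(t)$ almost surely, for every $t\in[0,T]$.
\end{thm}

\begin{proof}
Bars denote quantities computed from $\bar h$. Put $e:=h-\bar h$ and $m:=\mu-\bar\mu$. The function $e$ has mean zero, and we write $\|e\|_{-1}:=\|\nabla\Delta^{-1}e\|$. The relative energy is
\[
\mathcal R:=F(\phi)-F(\bar\phi)-\int\bar\mu e=S-\kappa\W[e],\qquad
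S:=\int\Bigl(\frac\rho2(w-\bar w)^2+g(\rho-\bar\rho)^2(\rho+2\bar\rho)\Bigr).
\]

Step 1 (Coercivity). Since $\bar\rho$ has a positive lower bound, $\|e_x\|^2\le CS$. We also have $e_y=\rho(w-\bar w)-e_x\bar w$ and $\int\rho\ud x=1$, so the Cauchy-Schwarz inequality gives $\int\|e_y(\cdot,y)\|_{L^1}^2\ud y\le CS$. Hence
\[
\sum_{k,l}k^2|\hat e(k,l)|^2+\sup_k\sum_ll^2|\hat e(k,l)|^2\le CS .
\]
In \eqref{WF}, the modes with $|k|>n$ contribute at most $CS/n$, and so do those with $|k|\le n$ and $|l|>n^2$. Only finitely many modes remain. Taking $n$ large, we find $C_1>0$ such that
\begin{equation}\label{coer}
\mathcal R+C_1\|e\|_{-1}^2\ge\tfrac12S+\|e\|_{-1}^2 .
\end{equation}

Step 2 (Evolution of $\mathcal R$). We combine \eqref{EI}, the energy identity for $\bar h$, and $e_t=\Delta m$:
\begin{equation}\label{rel}
\begin{aligned}
\E\mathcal R(t)&\le\E\int_0^t\Bigl(-\|\nabla\mu\|^2+\|\nabla\bar\mu\|^2+\int\nabla\bar\mu\cdot\nabla m-\int\bar\mu_te\Bigr)\ud s\\
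&=\E\int_0^t\Bigl(-\|\nabla m\|^2+\int m\bar h_t-\int\bar\mu_te\Bigr)\ud s .
\end{aligned}
\end{equation}
Fix a time and let $v:=\bar h_t/\bar\rho$. Since $\bar\rho=\rho+e_x$, Lemma \ref{lem:stress} gives
\[
\int m\bar h_t=\mathcal P(h)+\int mve_x,\qquad
\mathcal P(h):=\int\Bigl(v_x(\rho w^2-2g\rho^3)+v_yh_y+\kappa\pi v\rho H\rho-v\bar\mu\rho\Bigr).
\]
For smooth $h$ near $\bar h$, the same lemma shows $\mathcal P(h)=\int(\mu[h]-\bar\mu)v\rho$. Thus $\mathcal P(\bar h)=0$. The linearization $\mu'[\bar h]$ is the Hessian of $F$, so it is symmetric and
\[
\mathcal P'(\bar h)e=\int\bar h_t\,\mu'[\bar h]e=\int\bar\mu_te .
\]
The equality of the outer terms extends from smooth $e$ to $e\in W^{1,1}$ by density. Expanding the explicit formula for $\mathcal P$ around $\bar h$, we obtain
\[
\mathcal P(h)-\int\bar\mu_te=\int v_x\Bigl(\rho(w-\bar w)^2-2g(\rho-\bar\rho)^2(\rho+2\bar\rho)\Bigr)+\kappa\pi\int ve_xH(e_x)\le CS .
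\]
Next, $\int\rho\mu=\int\bar\rho\bar\mu=0$ implies $\int\rho m=\int e_x\bar\mu$. By \eqref{trace} and the Poincar\'e inequality, $\|m\|\le C(\|\nabla m\|+\|e_x\|)$. Therefore $\int mve_x\le\frac12\|\nabla m\|^2+CS$.

Step 3. We have $\frac{\ud}{\ud t}\|e\|_{-1}^2=-2\int me\le2\|\nabla m\|\,\|e\|_{-1}$. By \eqref{coer}, \eqref{rel} and Step 2, the bounded nonnegative function $Y(t):=\E(\mathcal R+C_1\|e\|_{-1}^2)$ satisfies $Y(t)\le C\int_0^tY$. Gr\"onwall's inequality gives $Y=0$, and so $e=0$.
\end{proof}

\section{BCF type model with thermal noise}\label{sec:model}

\subsection{The interaction energies}
Let $D$ and $\Delta_N$ be the gradient and the Laplacian of $(\R^N,|\cdot|)$, and let $\ell_i:=x_{i+1}-x_i$. The functions $R$ and $W$ are convex on $\Omega_N$, bounded below, and tend to $+\infty$ at its boundary. Expanding $\pi^2/\sin^2\pi x$ in partial fractions gives
\begin{equation}\label{Rsum}
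R=a^3\sum_{i=1}^N\ \sum_{k\ge1,\ N\nmid k}(x_{i+k}-x_i)^{-2}.
\end{equation}
By Jensen's inequality, $\sum_i(x_{i+k}-x_i)^{-p}\le k^{-p}\sum_i\ell_i^{-p}$ for $p>0$. The cases $p=2$ and $p=\frac12$ give
\begin{equation}\label{gaps}
a^3\sum_i\ell_i^{-2}\le R\le\frac{\pi^2}6a^3\sum_i\ell_i^{-2},\qquad
|W|\le Ca^2\sum_{i<j}|\sin\pi(x_i-x_j)|^{-1/2}\le CR^{1/4}.
\end{equation}
Write $t_{ij}=\cot\pi(x_i-x_j)$, so that $(DW)_i=-\pi a\sum_{j\ne i}t_{ij}$. For distinct $i,j,k$ one has $t_{ij}t_{ik}+t_{ji}t_{jk}+t_{ki}t_{kj}=-1$. Summing over triples gives the classical identities \cite{Suth}
\begin{equation}\label{Cal}
|DW|^2=2R-\frac{\pi^2}3(1-a^2),\qquad\frac1{2\beta}\Delta_NW=\theta R .
\end{equation}
Consequently, for $s\in\R$,
\begin{equation}\label{ground}
\frac1{2\beta}\Delta_Ne^{-\beta sW}=\beta\Bigl(s(s-\theta)R-\frac{\pi^2s^2}6(1-a^2)\Bigr)e^{-\beta sW}.
\end{equation}
Note that $c\ge\theta$ and $c(c-\theta)=A$. For a continuous loop $X$ in $\Omega_N$ we write $\W_N(X):=\int_\T W(X)\ud y$, and we regard $DW(X)$ as an element of $L^2(Q)$.

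\begin{lem}\label{lem:force}
Let $X^N$ be loops in $\Omega_N$, for a sequence $N\to\infty$, with $X^N\to\phi$ in $L^2(Q)$ and $\int_\T R(X^N)\ud y\le C$. Then $\rho\in L^3$, $\W_N(X^N)\to\W(\phi)$, and
\[
DW(X^N)\rightharpoonup\eta:=-\pi(H\rho)\circ\phi\quad\text{in }L^2(Q),\qquad\|\eta\|^2=\frac{\pi^2}3\Bigl(\int\rho^3-1\Bigr).
\]
\end{lem}

\begin{proof}
The densities equal to $a/\ell_i$ on the $i$-th terrace converge weakly to $\rho$, and they are bounded in $L^3$ by \eqref{gaps}. So $\rho\in L^3$. The convergence of $\W_N$ is clear when the logarithm is truncated, and \eqref{gaps} makes the truncation error uniformly small. By \eqref{Cal}, $DW(X^N)$ is bounded in $L^2$. For $v\in C^\infty(\T^2)$,
\[
\langle DW(X^N),v\circ X^N\rangle=-\frac\pi2\int_\T a^2\sum_{i\ne j}\bigl(v(x_i,y)-v(x_j,y)\bigr)t_{ij}\ud y\to-\pi\int\rho vH\rho,
\]
because the symmetrized kernel is continuous. The functions $v\circ\phi$ are dense in $L^2(Q)$, so this identifies the weak limit. Finally, for almost every $y$, $\rho+iH\rho$ is the boundary value of a function in the Hardy space of exponent $3$ on the disc that equals $1$ at the center. The real part of the mean of its cube is $\int(\rho^3-3\rho(H\rho)^2)\ud x=1$.
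\end{proof}

\subsection{The Gibbs measure}
Let $B$ be a standard Brownian motion in $(\R^N,|\cdot|)$, with $y$ as its time. Each coordinate of $\beta^{-1/2}B$ has variance $\theta a$ per unit length. Let $\mathbf B^s_{X,X'}$ be the bridge measure of $\beta^{-1/2}B$ from $X$ to $X'$ over $[0,s]$, with total mass
\begin{equation}\label{heat}
(2\pi\theta as)^{-N/2}e^{-\beta|X-X'|^2/(2s)}.
\end{equation}
Let $\mathbf K^s_{X,X'}$ be its restriction to paths in $\Omega_N$, weighted by $\exp(-\beta A\int_0^sR\ud y)$. The measure $\hat\Lambda_N:=\int\mathbf K^1_{X,X}\ud X$ on loops is invariant under rotations and reflections in $y$, and under adding a constant to all $x_i$. So it is the product of Lebesgue measure for the mean $\int_QX$ and a measure $\Lambda^0_N$ on
\[
\X:=\Bigl\{X\in C(\T;\Omega_N);\ \int_QX=\frac12\Bigr\}\subset\K .
\]
We define
\[
\Lambda_N^\kappa:=e^{\beta\kappa\W_N}\Lambda^0_N,\qquad Z_N:=\Lambda^\kappa_N(\X),\qquad\gamma_N:=\Lambda_N^\kappa/Z_N .
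\]
The next lemma shows in particular that $Z_N<\infty$. With Fourier coefficients taken on $Q$, put
\[
[\phi]^2:=\sum_{k,l}\frac{|l|^{1/2}}{1+k^2}|\hat\phi(k,l)|^2,\qquad\Theta(X):=[X]^2+\int_\T R(X)\ud y .
\]
The sets $\{\phi\in\K;\ [\phi]\le M\}$ are compact, since monotonicity gives $\sum_l|\hat\phi(k,l)|^2\le C/k^2$ for $k\ne0$.

\begin{lem}\label{lem:mom}
There is $\delta>0$ such that $\int e^{\delta\beta\Theta}\ud\Lambda_N^\kappa\le e^{C\beta}$.
\end{lem}

\begin{proof}
By \eqref{gaps} and the Cauchy-Schwarz inequality, we may take $A=\kappa=0$ and treat the two terms of $\Theta$ separately.

The measure $\int\mathbf B^1_{X,X}\ud X$ is $(2\pi\theta a)^{-N/2}$ times the product of Lebesgue measure for $\int X\ud y$ and a centered Gaussian law for $X-\int X\ud y$. For loops in $\Omega_N$ with mean in $[0,1]$, the first variable lies in a set of volume at most one. Under the Gaussian law, $\E|\hat X(k,l)|^2\le(4\pi^2l^2\beta)^{-1}$ for $l\ne0$. Hence $\E[X]^2\le C/\beta$, and $\E e^{\delta\beta[X]^2}\le2$ for small $\delta$.

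Let $\mathsf H=-\frac1{2\beta}\Delta_N$ on $\Omega_N/\Z(1,\dots,1)$, with Dirichlet conditions. By \eqref{ground} with $s=\theta/2$, the operator $\mathsf H-\beta\theta^2R/4$ has a positive supersolution, so its quadratic form is nonnegative. Thus $\mathsf H-V_n\ge\mathsf H/2$ for $V_n:=\beta\theta^2\min(R,n)/8$. The Feynman-Kac formula, the min-max principle and \eqref{heat} give
\[
\int e^{\int V_n\ud y}\ud\Lambda^0_N\le\operatorname{Tr}e^{-(\mathsf H-V_n)}\le\operatorname{Tr}e^{-\mathsf H/2}\le(\pi\theta a)^{-N/2}\sum_{j\in\Z}e^{-\beta j^2}.
\]
Let $n\to\infty$, and note that $N\ln N=o(\beta)$.
\end{proof}

\subsection{The dynamics}
Let $\mathcal C$ be the space of functions $G=\Phi(I_{\zeta_1},\dots,I_{\zeta_n})$ with $\Phi\in C^1_b(\R^n)$ and $\zeta_j\in C^\infty(\T^2)$. Countably many $I_\zeta$ separate the points of $\K$, so $\mathcal C$ is dense in $L^2(\gamma_N)$. The gradient of $G$ in the affine space $\mathcal L_N:=\{X\in L^2(\T;\R^N);\ \int_QX=\frac12\}$ is
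\[
DG(X)=\zeta_G\circ X-\int_Q\zeta_G\circ X,\qquad\zeta_G:=\sum_j\partial_j\Phi\;\zeta_j .
\]
For $X\in\X$, consider the closed space
\[
V_X:=\Bigl\{u\in H^1(\T^2);\ \int_Qu\circ X=0,\ \int\nabla u\cdot\nabla u'=0\text{ for all }u'\in H^1\text{ with }u'\circ X=0\Bigr\}.
\]
Its elements are harmonic on the terraces, minimize the Dirichlet integral for their traces, and are determined by these traces. By \eqref{trace},
\begin{equation}\label{dom}
\|u\circ X\|+\|u\|_{H^1}\le C\|\nabla u\|,\qquad u\in V_X .
\end{equation}
Let $UG(X)$ be the element of $V_X$ with trace $DG(X)$. It is obtained from $\zeta_G$ by orthogonal projection, so
\begin{equation}\label{orth}
\int\nabla UG\cdot\nabla u=\int\nabla\zeta_G\cdot\nabla u,\qquad u\in V_X .
\end{equation}
It is measurable in $X$, as one sees by imposing the trace through a quadratic penalty. This defines \eqref{form} on $\mathcal C$.

\begin{prop}\label{prop:dyn}
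The form \eqref{form} is closable, and its closure is a conservative Dirichlet form. Let $f_t=f^N_t$ be the image of a bounded probability density $f_0$ under its semigroup. Then there is a measurable $\mu_N(t,X)\in V_X$ with the following properties. For almost every $t$, $\sqrt{f_t}$ lies in the domain of the closure, and $U\sqrt{f_t}=\frac\beta2\sqrt{f_t}\,\mu_N$. For all $t\ge0$ and $G\in\mathcal C$,
\begin{gather}
\frac1\beta\int f_t\ln f_t\ud\gamma_N+\int_0^t\!\!\int\|\nabla\mu_N\|^2\ud\nu^N_s\ud s=\frac1\beta\int f_0\ln f_0\ud\gamma_N,\label{ent}\\
\int G\ud\nu^N_t-\int G\ud\nu^N_0=-\int_0^t\!\!\int\langle\nabla\zeta_G,\nabla\mu_N\rangle\ud\nu^N_s\ud s .\label{cont}
\end{gather}
\end{prop}

\begin{proof}
Suppose $G_n\to0$ in $L^2(\gamma_N)$ and $UG_n\to u$ in $L^2(\gamma_N;H^1)$. Then $u(X)\in V_X$ almost surely, and $DG_n\to u\circ X$. Disintegrate $\gamma_N$ along the lines parallel to a smooth $b:\T\to\R^N$ of mean zero. On each line the conditional density is continuous and positive on an open interval, and zero elsewhere. Differentiation is closable for such a weight, so $\langle u\circ X,b\rangle=0$ almost surely; this is the criterion of \cite{AR}. A countable dense set of directions gives $u\circ X=0$, hence $u=0$. So $U$ is closable. The chain rule $U\Phi(G)=\Phi'(G)UG$, for $\Phi\in C^1$ with bounded derivative, passes to the closure and gives the Markov property. Also $U1=0$.

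We have $0\le f_t\le\sup f_0$, and $f_t$ lies in the domain of the generator for $t>0$. Hence, for $\eps>0$,
\[
\frac{\ud}{\ud t}\int(f_t+\eps)\ln(f_t+\eps)\ud\gamma_N=-\frac1\beta\int\frac{\|\nabla Uf_t\|^2}{f_t+\eps}\ud\gamma_N .
\]
Integrate in time and let $\eps\to0$. We find that $Uf_t=0$ almost everywhere on $\{f_t=0\}$, and we get \eqref{ent} with $\mu_N:=Uf_t/(\beta f_t)$, set to zero where $f_t=0$. The claim on $\sqrt{f_t}$ follows from the chain rule for $\sqrt{f_t+\eps}$ and dominated convergence. Finally, \eqref{cont} follows from $\frac{\ud}{\ud t}\int Gf_t\ud\gamma_N=-\mathcal E_N(G,f_t)$ and \eqref{orth}.
\end{proof}

\section{Free energy of the steps}\label{sec:free}

In this section we compute the cost of a macroscopic profile under the Gibbs measure.

\begin{thm}\label{thm:free}
(a) For $\phi\in\K$ and $r>0$,
\[
\liminf_{N\to\infty}\frac1\beta\ln\Lambda_N^\kappa(\|X-\phi\|<r)\ge-F(\phi).
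\]
(b) For every bounded continuous function $\Psi\le F$ on $\K$,
\[
\limsup_{N\to\infty}\frac1\beta\ln\int e^{\beta\Psi}\ud\Lambda_N^\kappa\le0 .
\]
In particular, $\beta^{-1}\ln Z_N\to-\inf F$.
\end{thm}

We first set up a change of measure. Given a bounded deterministic $b:[0,1]\to\R^N$, consider the circular Dyson Brownian motion with drift
\begin{equation}\label{Dyson}
\ud X=\bigl(b-c\,DW(X)\bigr)\ud y+\beta^{-1/2}\ud B .
\end{equation}
By It\^o's formula, \eqref{Cal} and $c\ge\theta$, the drift of $W(X)$ is
\begin{equation}\label{drift}
b\cdot DW-c|DW|^2+\theta R\le-\frac\theta4|DW|^2+C(1+|b|^2).
\end{equation}
So $W$ is a Lyapunov function and the process never leaves $\Omega_N$. Let $\mathbf P_X$ be its law for $b=0$, started at $X$. Girsanov's theorem and \eqref{ground} with $s=c$ give, as measures on paths over $[0,s]$,
\begin{equation}\label{Doob}
\int\mathbf K^s_{X,X'}\ud X'=\exp\Bigl(-\beta g(1-a^2)s+\beta c\bigl(W(X(s))-W(X)\bigr)\Bigr)\mathbf P_X .
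\end{equation}
We cut each loop into a long arc, where we use \eqref{Doob}, and a short arc:
\begin{equation}\label{cut}
\hat\Lambda_N=\iint\mathbf K^{s}_{X,X'}\otimes\mathbf K^{1-s}_{X',X}\ud X\ud X' .
\end{equation}

\begin{lem}\label{lem:lower}
Let $\phi\in\K$ with $\phi-\alpha\in C^\infty(\T^2)$ and $\phi_\alpha>0$, and let $\bar X(y):=(\phi(ia,y))_{i=1}^N$. Then
\[
\hat\Lambda_N\bigl(\|X-\bar X\|\le Ca^{1/3}\bigr)\ge e^{-\beta(F_0(\phi)+o(1))}.
\]
\end{lem}

\begin{proof}
Put $\tau:=a^{1/3}$ and $b:=\bar X_y+c\,DW(\bar X)$. By \eqref{Rsum} and dominated convergence, $R(\bar X(y))\to\frac{\pi^2}6\int_0^1\phi_\alpha^{-2}\ud\alpha$ uniformly in $y$. So $|b|\le C$. The cross term in $|b|^2$ is a derivative in $y$, and \eqref{Cal} gives
\begin{equation}\label{cost}
\frac12\int_\T|b|^2\ud y+g(1-a^2)=\int_\T\Bigl(\frac12|\bar X_y|^2+c^2R(\bar X)\Bigr)\ud y\to F_0(\phi).
\end{equation}

Step 1 (The long arc). Run \eqref{Dyson} with $X(0)$ uniform in the cube of side $\frac a2\min\phi_\alpha$ centered at $\bar X(0)$. This cube has volume $e^{-o(\beta)}$, and on it all gaps lie between $a/C$ and $Ca$. Since $W$ is convex, the drift of $|X-\bar X|^2$ is at most $N/\beta=\theta a$. Thus
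\begin{equation}\label{close}
\E|X(y)-\bar X(y)|^2\le Ca,\qquad0\le y\le1 .
\end{equation}
By \eqref{drift}, localization and Fatou's lemma,
\begin{equation}\label{ito}
\frac\theta4\,\E\int_s^{s'}|DW(X)|^2\ud y+\E W(X(s'))\le\E W(X(s))+C(s'-s).
\end{equation}
Using this on $[0,1]$, we find $s\in[1-3\tau,1-2\tau]$ with $\E|DW(X(s))|^2\le C/\tau$. Put $s'=1-\tau$. Convexity and \eqref{close} give
\[
\E W(X(s))\le W(\bar X(s))+C\sqrt{a/\tau},\qquad\E W(X(s'))\ge W(\bar X(s'))-C\sqrt a .
\]
Since $\sqrt{a/\tau}=\tau$ and $W(\bar X(\cdot))$ is uniformly Lipschitz, \eqref{ito} yields $\E\int_s^{s'}|DW|^2\le C\tau$. Hence there is $y_1\in[1-2\tau,1-\tau]$ with $\E R(X(y_1))\le C$. By Chebyshev's inequality, for large $N$ the event
\[
|X(y_1)-\bar X(y_1)|\le\tau,\quad\int_0^{y_1}|X-\bar X|^2\le\tau^2,\quad R(X(y_1))\le C,\quad\Bigl|\int_0^{y_1}b\cdot\ud B\Bigr|\le C
\]
has probability at least $\frac12$. On this event $|X(y_1)-X(0)|\le C\tau$, so $W(X(y_1))\ge W(X(0))-C\tau$ by convexity. Also, on this event the density of $\mathbf P_{X(0)}$ with respect to the law of \eqref{Dyson} is at least $\exp(-\frac\beta2\int_\T|b|^2-C\sqrt\beta)$. By \eqref{Doob} and \eqref{cost}, these arcs have mass at least $e^{-\beta(F_0(\phi)+o(1))}$ under $\iint\mathbf K^{y_1}_{X,X'}\ud X\ud X'$.

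Step 2 (Closing the loop). Fix such an arc. Let $d_i$ be the smaller of the $i$-th gaps of $X(0)$ and $X(y_1)$, and let $\omega_i:=\frac14\min(d_{i-1},d_i)\le Ca$. By \eqref{gaps}, $a^3\sum\omega_i^{-2}\le C$. Consider the paths over $[y_1,1]$ whose $i$-th coordinate stays within $\omega_i$ of the linear interpolation from $X(y_1)$ to $X(0)$. Their gaps are at least $d_i/2$, so $R\le C$ along them, and they stay within $C\tau$ of $\bar X$. The Dirichlet heat kernel of $(-\omega_i,\omega_i)$, for variance $\theta a(1-y_1)$, is at least $\exp(-\pi^2\theta a\tau/(4\omega_i^2))$ at the origin, as its first eigenfunction shows. After a linear shift, we see that these paths have mass at least
\[
\exp\Bigl(-\frac{\beta|X(y_1)-X(0)|^2}{2\tau}-C\tau a\sum_i\omega_i^{-2}-C\beta\tau\Bigr)\ge e^{-C\beta\tau}
\]
under $\mathbf K^{1-y_1}_{X(y_1),X(0)}$. The lemma follows from \eqref{cut}.
\end{proof}

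\begin{lem}\label{lem:upper}
Let $\phi\in\K$, $M>0$ and $\mathcal A_r:=\{\|X-\phi\|\le r,\ \int R(X)\ud y\le M\}$. Then
\[
\lim_{r\to0}\limsup_{N\to\infty}\frac1\beta\ln\hat\Lambda_N(\mathcal A_r)\le-F_0(\phi).
\]
\end{lem}

\begin{proof}
Let $r\le1$. We may assume that each $\mathcal A_r$ is nonempty for infinitely many $N$, so that Lemma \ref{lem:force} applies to $\phi$. Fix a smooth doubly periodic function $b(\alpha,y)$, and let $b_N(y)\in\R^N$ be its averages over the intervals $((i-1)a,ia]$. Put
\[
J(X):=-\langle b_y,X\rangle+c\langle b,DW(X)\rangle-\tfrac12\|b\|^2 .
\]
For every loop in $\mathcal A_r$, the points $y_0$ with $|X(y_0)|\le2(\|\phi\|+1)$ and $R(X(y_0-a))\le4M$ form a set of measure at least $\frac12$. By Fubini's theorem it suffices to bound, uniformly in $y_0$, the mass of the loops in $\mathcal A_r$ for which a given $y_0$ has these properties. We take $y_0=0$, the other cases being the same after a rotation.

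Use \eqref{cut} with $s=1-a$, and write $d:=|X(s)-X(0)|$. The variable
\[
Y:=\int_0^sb_N\cdot\bigl(\ud X+c\,DW(X)\ud y\bigr)-\frac12\int_0^s|b_N|^2\ud y
\]
satisfies $\int e^{\beta Y}\ud\mathbf P_{X(0)}=1$. On our loops, integration by parts and the Cauchy-Schwarz inequality on $[s,1]$ give $Y\ge J(X)-Cd-C\sqrt a$. Convexity and \eqref{Cal} give
\[
W(X(s))-W(X(0))\le|DW(X(s))|\,d\le Cd .
\]
By \eqref{heat}, the short arc has mass at most $e^{o(\beta)-\beta d^2/(2a)}$, and $Cd-d^2/(2a)\le C^2a/2$. The point $X(0)$ ranges over a ball of volume at most $C^N$. So \eqref{Doob} yields
\[
\hat\Lambda_N(\mathcal A_r)\le\exp\Bigl(-\beta\bigl(g+\inf_{\mathcal A_r}J-o(1)\bigr)\Bigr).
\]
By Lemma \ref{lem:force}, the limit in the statement is at most $-g+\langle b_y,\phi\rangle-c\langle b,\eta\rangle+\frac12\|b\|^2$. Optimizing in $b$ gives $-\infty$ if $\phi_y\notin L^2$, and $-g-\frac12\|\phi_y+c\eta\|^2$ otherwise. Reflection in $y$ gives the same bound with $-\phi_y$ in place of $\phi_y$. The average of the two bounds is
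\[
-g-\frac12\|\phi_y\|^2-\frac{c^2}2\|\eta\|^2=-\frac12\|\phi_y\|^2-g\int\rho^3=-F_0(\phi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By the product structure of $\hat\Lambda_N$, both lemmas hold with $\Lambda^0_N$ in its place.

(a) Let $\phi$ be as in Lemma \ref{lem:lower}. Convexity gives $\W_N(X)\ge\W_N(\bar X)-C\|X-\bar X\|$, and $\W_N(\bar X)\to\W(\phi)$ by Lemma \ref{lem:force}. This proves (a) for such $\phi$. For general $\phi$ with $F_0(\phi)<\infty$, let $\phi^\eps-\alpha$ be $(1-\eps)$ times a mollification of $\phi-\alpha$ on $\T^2$. Then $\phi^\eps_\alpha\ge\eps$ and $\phi^\eps\to\phi$. By Jensen's inequality, $F_0(\phi^\eps)\le(1-\eps)F_0(\phi)+\eps g$, and so $\W(\phi^\eps)\to\W(\phi)$. This gives (a).

(b) By Lemma \ref{lem:mom}, the set $\{\Theta>M\}$ contributes at most $e^{\beta(C-\delta M)}\le1$ for large $M$. Fix such an $M$ and $\eps>0$. By Lemmas \ref{lem:upper} and \ref{lem:force}, every $\phi\in\K$ is the center of a ball whose intersection with $\{\Theta\le M\}$ contributes at most $e^{\eps\beta}$ for large $N$. Finitely many of these balls cover the compact set $\{[\phi]^2\le M\}$, which proves (b). The last claim follows from (a) and from (b) with $\Psi=\inf F$.
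\end{proof}

We will use part (b) through the following form of Jensen's inequality. If $\tilde\nu\ll\Lambda$ are finite measures and $\tilde\nu$ has mass $\sigma$, then
\begin{equation}\label{DV}
\int\ln\Bigl(\frac1\sigma\frac{\ud\tilde\nu}{\ud\Lambda}\Bigr)\ud\tilde\nu\ge\beta\int\Psi\ud\tilde\nu-\sigma\ln\int e^{\beta\Psi}\ud\Lambda .
\end{equation}

\section{Consistency}\label{sec:cons}

We now show that the potential $\mu_N$ of Proposition \ref{prop:dyn} is consistent with \eqref{GT}. Removing the misfit force from its trace, we define
\[
\xi_N(t,X):=\mu_N(t,X)\circ X+\kappa\,DW(X),
\]
which has mean zero.

\begin{thm}\label{thm:cons}
For a sequence $N\to\infty$, let $(t_N,X^N)$ be random variables on one probability space with laws $T^{-1}\ud t\,\nu^N_t(\ud X)$ on $[0,T]\times\K$. Suppose that almost surely
\[
t_N\to t,\qquad X^N\to\phi,\qquad\xi_N(t_N,X^N)\rightharpoonup\xi\ \text{ in }L^2(Q).
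\]
Suppose also that $\E\|\xi_N\|^2\le C_0$ and $\E F_0(\phi)<\infty$. Then $\E[\xi\,|\,t,\phi]\in\partial F_0(\phi)$ almost surely.
\end{thm}

The proof rests on the next lemma. Fix $\psi\in\K$ with $F_0(\psi)<\infty$, and $\lambda>0$. Let $\Lambda^\psi:=e^{-\beta\lambda\|X-\psi\|^2/2}\Lambda^0_N$, and let $Z^\psi$ be its mass.

\begin{lem}\label{lem:LSI}
For every bounded $C^1$ function $G$ on $\mathcal L_N$ with bounded gradient,
\begin{equation}\label{LSI}
\int G^2\ln\frac{Z^\psi G^2}{\int G^2\ud\Lambda^\psi}\ud\Lambda^\psi\le\frac2{\beta\lambda}\int\|DG\|^2\ud\Lambda^\psi .
\end{equation}
\end{lem}

\begin{proof}
The measure $\Lambda^\psi$ is proportional to $e^{-V}$ times a Gaussian measure on $\mathcal L_N$ with covariance $\beta^{-1}(\lambda-\partial_y^2)^{-1}\le(\beta\lambda)^{-1}$. Here $V=\beta A\int R\ud y$ on functions with values in $\overline\Omega_N$, read as zero if $A=0$, and $V=+\infty$ elsewhere. Indeed, the loops in $\overline\Omega_N$ that touch the boundary form a null set, as one sees by translating the steps by constants. The function $V$ is convex, nonnegative and lower semicontinuous.

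Replace $V$ by its Moreau-Yosida envelope, which is convex and continuous. Then compose this envelope and $G$ with the projection on the first $n$ eigenvectors of the covariance. The resulting inequality is finite dimensional. It is the Bakry-\'Emery theorem \cite{BE}: a probability measure whose potential is $K$-convex satisfies the logarithmic Sobolev inequality with constant $2/K$. We let $n\to\infty$ and then remove the envelope, both by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Let $(\psi_j)$ be dense in $\K$, and let
\[
\chi(t,X)=\Phi\bigl(t,\|X-\psi_1\|^2,\dots,\|X-\psi_n\|^2\bigr),\qquad\Phi\in C_c^\infty(\R^{n+1}).
\]

Step 1. For almost every fixed time $t$, we claim that \eqref{LSI} holds for
\[
G:=\chi\,e^{\beta\lambda\|X-\psi\|^2/4}\sqrt p,\qquad p:=\frac{\ud\nu^N_t}{\ud\Lambda^0_N}=\frac{f_t\,e^{\beta\kappa\W_N}}{Z_N},
\]
with
\begin{equation}\label{DG}
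DG=\frac\beta2e^{\beta\lambda\|X-\psi\|^2/4}\sqrt p\,\Bigl(\chi\,\xi_N+\lambda\chi\,P_N(X-\psi)+\frac2\beta D\chi\Bigr).
\end{equation}
Here $P_N$ is the orthogonal projection of $L^2(Q)$ on the tangent space of $\mathcal L_N$.

By Proposition \ref{prop:dyn}, \eqref{dom} and truncation, there are uniformly bounded $G_j\in\mathcal C$ with $G_j\to\sqrt{f_t}$ and $DG_j\to\frac\beta2\sqrt{f_t}\,\mu_N\circ X$ in $L^2(\gamma_N)$. Let $\W^\eps_N$ be the Moreau-Yosida envelope on $\mathcal L_N$ of the convex lower semicontinuous functional $\W_N$, with $W=+\infty$ outside $\Omega_N$. It has a Lipschitz gradient. At each $X\in\X$ we have $\W^\eps_N\uparrow\W_N$, $\|D\W^\eps_N\|\le\|DW(X)\|$ and $D\W^\eps_N\to DW(X)$; see \cite[Chapter II]{Brezis}. Since $\chi$ has bounded support, Lemma \ref{lem:LSI} applies when $\sqrt{f_t}$ and $\W_N$ are replaced by $G_j$ and $\W^\eps_N$. Let $\eps\to0$ and then $j\to\infty$. Both limits are justified because $\int\|DW\|^2\ud\gamma_N<\infty$, by Lemma \ref{lem:mom}; on the left side Fatou's lemma suffices. This proves the claim.

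Step 2. We have $G^2\Lambda^\psi=\chi^2\nu^N_t$, and we call its mass $\sigma$. Divide \eqref{LSI} by $\beta$. The left side equals
\[
\frac1\beta\int\chi^2\ln\frac{\chi^2p}{\sigma}\ud\nu^N_t+\frac\sigma\beta\ln Z^\psi+\frac\lambda2\int\chi^2\|X-\psi\|^2\ud\nu^N_t .
\]
Since $P_N\xi_N=\xi_N$, \eqref{DG} shows that the right side is at most
\[
\int\chi^2\Bigl(\frac{\|\xi_N\|^2}{2\lambda}+\langle\xi_N,X-\psi\rangle+\frac\lambda2\|X-\psi\|^2\Bigr)\ud\nu^N_t+\frac C\beta\int(1+\|\xi_N\|)\ud\nu^N_t .
\]
The terms containing $\|X-\psi\|^2$ cancel.

Let $\Psi\le F_0$ be bounded and continuous. We use \eqref{DV} and Theorem \ref{thm:free} with $\kappa=0$. By part (b), the first term on the left is at least $\int\chi^2\Psi\ud\nu^N_t-o(1)$, uniformly in $t$. By part (a), $\beta^{-1}\ln Z^\psi\ge-F_0(\psi)-o(1)$. Averaging over $t$, we get
\[
\E\Bigl[\chi^2(t_N,X^N)\bigl(\Psi(X^N)-F_0(\psi)-\langle\xi_N,X^N-\psi\rangle\bigr)\Bigr]\le\frac{C_0\sup\chi^2}{2\lambda}+o(1).
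\]

Step 3. The integrand converges almost surely and is bounded in $L^2$. We let $N\to\infty$, then $\lambda\to\infty$, and finally $\Psi\uparrow F_0$, which is possible by lower semicontinuity. With $\bar\xi:=\E[\xi\,|\,t,\phi]$, this gives
\[
\E\Bigl[\chi^2(t,\phi)\bigl(F_0(\phi)-F_0(\psi)-\langle\bar\xi,\phi-\psi\rangle\bigr)\Bigr]\le0 .
\]
The function in the inner parentheses is integrable, since $\|\phi\|^2\le CF_0(\phi)$. As $\Phi$ is arbitrary, its conditional expectation given $t,\|\phi-\psi_1\|,\dots,\|\phi-\psi_n\|$ is nonpositive. Letting $n\to\infty$, we obtain
\[
F_0(\psi)\ge F_0(\phi)+\langle\bar\xi,\psi-\phi\rangle\quad\text{almost surely}.
\]
We apply this to a countable family of $\psi$ that is dense in the graph of $F_0$ over $\K$. Since $\bar\xi$ has mean zero and $F_0$ is unchanged by adding constants, the theorem follows.
\end{proof}

\section{Convergence and the proof of Theorems \ref{thm:main} and \ref{thm:ADL}}\label{sec:conv}

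To pass from laws to trajectories we use the superposition principle of \textsc{Ambrosio and Trevisan}.

\begin{thm}[Theorem 7.1 of \cite{AT}]\label{thm:sup}
Let $(\nu_t)_{0\le t\le T}$ be a weakly continuous family of probability measures on $\R^{\mathbb N}$. Let $b_j(t,z)$ be Borel functions in $L^1(\ud t\,\nu_t)$. Suppose that $\frac{\ud}{\ud t}\int\Phi\ud\nu_t=\int\sum_jb_j\partial_j\Phi\ud\nu_t$ in distributions, for all $C^1_b$ functions $\Phi$ of finitely many coordinates. Then there is a random continuous path $z(t)$ with marginals $\nu_t$ such that, almost surely, $z_j(t)=z_j(0)+\int_0^tb_j(s,z(s))\ud s$ for all $j$ and $t$.
\end{thm}

\subsection{Diffusion-limited kinetics}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Step 1 (Compactness). By \eqref{prep} and \eqref{ent}, the entropy of $\nu^N_t$ relative to $\gamma_N$ is at most $C\beta$. Lemma \ref{lem:mom} and Theorem \ref{thm:free} give $\int e^{\delta\beta\Theta}\ud\gamma_N\le e^{C\beta}$. So \eqref{DV}, \eqref{ent} and \eqref{dom} imply
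\begin{equation}\label{bounds}
\sup_{t\le T}\int\Theta\ud\nu^N_t+\int_0^T\!\!\int\|\mu_N\|_{H^1}^2\ud\nu^N_t\ud t\le C .
\end{equation}
Hence the measures $\nu^N_t$ are tight on $\K$, uniformly in $N$ and $t$. By \eqref{cont}, for each $G\in\mathcal C$ the functions $t\mapsto\int G\ud\nu^N_t$ are uniformly $\frac12$-H\"older continuous. Countably many such $G$ determine a measure on $\K$. By the Arzel\`a-Ascoli theorem, along a subsequence $\nu^N_t\to\nu_t$ for every $t$, and $\nu_t$ is weakly continuous. By \eqref{DV} and Theorem \ref{thm:free}, with $\Psi\uparrow F$,
\begin{equation}\label{liminf}
\liminf_{N\to\infty}\frac1\beta\int f^N_t\ln f^N_t\ud\gamma_N\ge\int F\ud\nu_t-\inf F .
\end{equation}
In particular, $\int F_0\ud\nu_t\le C$.

Step 2 (The chemical potential). Under $T^{-1}\ud t\,\nu^N_t$, the variables
\[
\Bigl(t,\ X,\ \mu_N,\ \|\mu_N\|_{H^1},\ \int R(X)\ud y\Bigr)
\]
are tight in $[0,T]\times\K\times L^2(\T^2)\times\R^2$, by \eqref{bounds}. By Skorokhod's theorem we may assume, along a further subsequence, that they converge almost surely. Call the first three limits $t$, $\phi$ and $\tilde\mu$. The last two variables are then almost surely bounded in $N$. So $\mu_N\rightharpoonup\tilde\mu$ in $H^1$, and \eqref{trace} gives $\mu_N\circ X^N\rightharpoonup\tilde\mu\circ\phi$ in $L^2(Q)$. With Lemma \ref{lem:force} we obtain
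\[
\xi_N\rightharpoonup(\tilde\mu-\kappa\pi H\rho)\circ\phi\quad\text{almost surely}.
\]
Moreover $\E\|\xi_N\|^2\le C$, by \eqref{bounds} and \eqref{Cal}. Put $\mu(t,\phi):=\E[\tilde\mu\,|\,t,\phi]$. Theorem \ref{thm:cons} shows that \eqref{GT} holds for $\ud t\,\nu_t$-almost every $(t,\phi)$.

Step 3 (The limit equation). The bound \eqref{bounds} gives uniform integrability, so \eqref{cont} passes to the limit:
\[
\int G\ud\nu_t-G(\phi^0)=-\int_0^t\!\!\int\langle\nabla\zeta_G,\nabla\mu(s,\phi)\rangle\ud\nu_s\ud s,\qquad G\in\mathcal C .
\]
From \eqref{ent}, \eqref{prep} and \eqref{liminf}, with Fatou's lemma and Jensen's inequality for the dissipation,
\begin{equation}\label{EI2}
\int F\ud\nu_t+\int_0^t\!\!\int\|\nabla\mu\|^2\ud\nu_s\ud s\le F(\phi^0).
\end{equation}
Let $(\zeta_j)$ be the real trigonometric basis of $L^2(\T^2)$. The map $\phi\mapsto(I_{\zeta_j}(\phi))_j$ is continuous and injective, so it identifies $\K$ with a Borel subset of $\R^{\mathbb N}$. Apply Theorem \ref{thm:sup} with $b_j=-\langle\nabla\zeta_j,\nabla\mu\rangle$. We get a random path $\phi(t)$ with marginals $\nu_t$ whose height satisfies
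\[
h(t)=h^0+\int_0^t\Delta\mu(s,\phi(s))\ud s .
\]
By Step 2, \eqref{EI2} and Fubini's theorem, it is a random weak solution satisfying \eqref{EI}. This proves (a).

Step 4. In the setting of (b), Theorem \ref{thm:ws} gives $\nu_t=\delta_{\bar\phi(t)}$ for every such subsequence. Hence the whole sequence converges. Since $\phi\mapsto h+x$ is continuous in $L^2$, (b) follows.
\end{proof}

\subsection{Attachment-limited kinetics}
\begin{proof}[Proof of Theorem \ref{thm:ADL}]
Let $(\zeta_j)$ be the real orthonormal trigonometric basis of the functions of mean zero on $Q$. Then $\mathsf M\zeta_j=\lambda_j\zeta_j$ with $\inf_j\lambda_j>0$.

Step 1 (Uniqueness). Let $(\phi,\xi)$ and $(\phi',\xi')$ solve \eqref{ADL}. The coefficients $e_j=\langle\phi-\phi',\zeta_j\rangle$ satisfy $\dot e_j=-\lambda_j\langle\xi-\xi',\zeta_j\rangle$ and $e_j(0)=0$. By the monotonicity of $\partial F_0$,
\[
\sum_j\lambda_j^{-1}e_j(t)^2=-2\int_0^t\langle\xi-\xi',\phi-\phi'\rangle\ud s\le0 .
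\]
So $\phi=\phi'$. Then $\xi=\xi'$, because elements of $\partial F_0$ have mean zero.

Step 2 (The dynamics). In the definition of $\mathcal C$, replace the $I_\zeta$ by the linear functionals $\langle\phi,\zeta_j\rangle$. On the tangent space of $\mathcal L_N$ we have $\|m\|^2\le C\langle m,\mathsf M_Nm\rangle$, which takes the place of \eqref{dom}. The proof of Proposition \ref{prop:dyn} applies with $U$ replaced by $D$, taking values in the form domain of $\mathsf M_N$. It gives the semigroup and $\xi_N:=Df_t/(\beta f_t)$, with $D\sqrt{f_t}=\frac\beta2\sqrt{f_t}\,\xi_N$. It also gives \eqref{ent} with dissipation $\langle\xi_N,\mathsf M_N\xi_N\rangle$, and
\begin{equation}\label{cont2}
\int G\ud\nu^N_t-\int G\ud\nu^N_0=-\int_0^t\!\!\int\sum_j\partial_j\Phi\,\langle\xi_N,\mathsf M_NP_N\zeta_j\rangle\ud\nu^N_s\ud s .
\end{equation}
For large $N$, $P_N\zeta_j$ is an eigenfunction of $\mathsf M_N$, and $\mathsf M_NP_N\zeta_j\to\lambda_j\zeta_j$ in $L^2(Q)$.

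Step 3 (Convergence). Fix $T>0$. Step 1 of the previous proof used only the entropy bound $C\beta$. So it gives a subsequence with $\nu^N_t\to\nu_t$ for all $t$, and
\[
\sup_{t\le T}\int F_0\ud\nu_t+\int_0^T\!\!\int\|\xi_N\|^2\ud\nu^N_t\ud t\le C .
\]
Apply Skorokhod's theorem to $(t,X,\xi_N,\|\xi_N\|)$, with $\xi_N$ in $H^{-1}(Q)$. Then $\xi_N\rightharpoonup\xi$ in $L^2(Q)$ almost surely. The proof of Theorem \ref{thm:cons} used the dynamics only through the approximation of $\sqrt{f_t}$ by functions in $\mathcal C$, which holds here as well. Hence $\bar\xi(t,\phi):=\E[\xi\,|\,t,\phi]\in\partial F_0(\phi)$.

We pass to the limit in \eqref{cont2} and apply Theorem \ref{thm:sup} in the coordinates $\langle\phi,\zeta_j\rangle$, with $b_j=-\lambda_j\langle\bar\xi,\zeta_j\rangle$. This gives a random path with marginals $\nu_t$ that almost surely solves \eqref{ADL}, with $\phi$ and $\bar\xi$ in $L^2(0,T;L^2(Q))$. So a solution exists. By Step 1 it is deterministic and does not depend on the subsequence or on $T$. Therefore $\nu^N_t\to\delta_{\phi(t)}$ for every $t\ge0$.
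\end{proof}

\end{document}
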